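# Braided Atiyah sequences and their splittings: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the results of Aschieri, Landi and Pagani on braided Atiyah sequences. The structure equation and Bianchi identity for an arbitrary splitting follow from three multilinear identities, with no R-matrix computation. The instanton bundle over $S^4_\theta$ and the frame bundle over $S^{2n}_\theta$ are treated together by one formula for the horizontal lift.

## 1. Introduction

The main result of Aschieri, Landi and Pagani [1] is not stated as a single theorem. It has two parts:

- a general theory of curvature, the Bianchi identity and gauge transformations for splittings of braided Atiyah sequences;
- its application to the instanton on $S^4_\theta$, with a five-parameter family of splittings, and to the Levi-Civita connection on $S^{2n}_\theta$.

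We prove both, as Theorems A and B, under the original hypotheses. In Theorem A the triangular Hopf algebra is arbitrary and the splitting need not be equivariant.

**Previous work.** To my knowledge, [1] contains the only proof of this body of results. It proceeds by R-matrix manipulations and by separate coordinate computations for the two bundles.

The commutative theory is classical [11]. Barnes, Schenkel and Szabo [4] treat non-equivariant module connections as elements of an internal Hom, an idea we borrow, and obtain a Bianchi tensor that need not vanish. Aschieri [2] proves Bianchi identities for a different curvature, the square of a module connection. Han [10] realises the Atiyah sequence through Hopf algebroids.

General twisting theorems for Levi-Civita connections [5, 9, 14] offer another route to the curvature values in Theorem B(4). The five infinitesimal instanton deformations and their rescaled curvature go back to Landi and van Suijlekom [12].

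**What is new.** The contribution is the proof, which makes three simplifications.

1. We treat each occurrence of the splitting as a separate variable and split off the part $\partial$ of the differential that involves no connection. The Bianchi defect is then visibly an associator. This replaces the R-matrix computations of [1, Propositions 2.2, 3.2, 3.3, 3.5].
2. Both bundles have horizontal lift $\rho X=L_{x\wedge X}$ and curvature $\Omega(X,Y)=-L_{X\wedge Y}$, where $x$ is the position vector. One commutator replaces the two curvature computations of [1], and no table of horizontal fields is needed.
3. The five additional conformal generators $\mathcal T_\mu$ of [1, §4.2] are exactly the horizontal lifts $\rho T_\mu$. All the terms $\omega(\mathcal T_\mu)$ carried through that section therefore vanish, and its long Lemma 4.9 becomes $\delta_\mu\Omega=-2b_\mu\Omega$.

Our two bookkeeping lemmas are standard, and we prove them. The first is in the spirit of the sign rules of [8], and the second is Scheunert's device [15]. We use the definitions of [1] but none of its results.

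## 2. The general theory

### Multilinear notation

Let $(K,\mathsf R)$ be a triangular Hopf algebra over a field in which $2\ne0$, as the formulas of [1] require. Its modules form a symmetric monoidal category, with symmetry
$$\Psi(v\otimes w)=\mathsf R_\alpha\triangleright w\otimes \mathsf R^\alpha\triangleright v .$$
An *operation* is an equivariant map $V_1\otimes\dots\otimes V_r\to W$. Give Hom spaces the adjoint action. Then evaluation and composition are operations, and operations $V_1\otimes V_2\to W$ correspond to operations $V_1\to\operatorname{Hom}(V_2,W)$.

Fix an ordered list of variables, each ranging over a $K$-module. A *monomial* is an expression built from operations in which each variable occurs exactly once. It denotes the following map: use $\Psi$ to move the factors into their written order, then apply the operations. This is unambiguous, because a composite of symmetries depends only on its underlying permutation [13, XI.1].

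For example, for the list $(\eta,\phi,X,Y)$, the monomial $[\eta X,\phi Y]$ denotes
$$[\eta(\mathsf R_\alpha\triangleright X),(\mathsf R^\alpha\triangleright\phi)Y].$$
We write $\doteq$ between linear combinations of monomials that denote the same map. The sign $=$ keeps its literal meaning.

**Lemma 1.** *The relation $\doteq$ does not depend on the order of the list. It is preserved by renaming variables, by replacing a variable with an invariant element or a monomial in new variables, and by inserting both sides into a larger monomial.*

*Proof.* Reordering the list precomposes both sides with the same isomorphism, and renaming changes nothing. For substitution and insertion, order the list so that the inner variables are consecutive. The inner expression is an equivariant map on this block. By naturality of $\Psi$, it can be applied before or after the block is moved. An invariant element is the case of an empty block. ∎

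Multilinear computations therefore work as they do in vector spaces. The one precaution is that a repeated non-invariant element must be treated as several variables, specialised only at the end.

### Definitions and statement

Let $B$ be a braided commutative $K$-module algebra, and let
$$0\to\mathfrak g\to P\xrightarrow{\ \pi\ }T\to0 \tag{1}$$
be an exact sequence of braided Lie–Rinehart algebras over $B$. Thus the maps respect the $K$-actions, brackets and $B$-actions, and $P$ acts on $B$ by braided derivations through $\pi$. Antisymmetry and the Jacobi identity hold with $\doteq$, and
$$bX\doteq X\cdot b,\qquad [X,Y\cdot b]\doteq[X,Y]\cdot b+Y\cdot X(b). \tag{2}$$

The motivating case is a $K$-equivariant Hopf–Galois extension $B\subset A$ with $B$ quasi-central. There $P$ consists of the braided derivations of $A$ that commute with the coaction, $T=\operatorname{Der}^{\mathsf R}(B)$, and $\pi$ is restriction. As in [1], surjectivity of $\pi$ is a hypothesis in general and is proved for the examples.

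A *form* is a braided antisymmetric multilinear map from one braided Lie algebra to another. It need not be equivariant. For one-forms $\eta,\phi$ and a two-form $\Phi$, define operations by
$$\begin{aligned}
\{\eta,\phi\}(X,Y)&\doteq\tfrac12\big([\eta X,\phi Y]-[\eta Y,\phi X]\big),\\
\{\eta,\Phi\}(X,Y,Z)&\doteq\textstyle\sum_{\rm cyc}[\eta X,\Phi(Y,Z)],\\
\{\Phi,\eta\}(X,Y,Z)&\doteq\textstyle\sum_{\rm cyc}[\Phi(X,Y),\eta Z],\\
\partial\eta(X,Y)&\doteq-\eta[X,Y],\\
\partial\Phi(X,Y,Z)&\doteq\textstyle\sum_{\rm cyc}\Phi(X,[Y,Z]).
\end{aligned}$$
Our $\{\ ,\ \}$ is the double bracket of [1]. Writing $1$ for an identity map, antisymmetry gives
$$\{\eta,\phi\}\doteq\{\phi,\eta\},\qquad \{\eta,\Phi\}\doteq-\{\Phi,\eta\},\qquad \{1,1\}=-\partial1. \tag{3}$$

A *connection* is a right $B$-linear section $\rho$ of $\pi$. Put $h=\rho\pi$ and $\omega=1-h$. The *curvature* and its pullback to $P$ are
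$$\Omega=-\partial\rho-\{\rho,\rho\},\qquad \Omega_\omega=\Omega\circ(\pi\otimes\pi)=-\partial h-\{h,h\}.$$
The covariant derivative is
$$D\eta=\partial\eta+2\{h,\eta\},\qquad D\Phi=\partial\Phi+\tfrac12\big(\{h,\Phi\}-\{\Phi,h\}\big).$$
The exterior derivative $d$ is obtained by replacing $h$ with $1$. Finally, $Z\in P$ acts on $P$-valued forms on $T$ by
$$\begin{aligned}
(\delta_Z\eta)(X)&\doteq[Z,\eta X]-\eta[\pi Z,X],\\
(\delta_Z\Phi)(X,Y)&\doteq[Z,\Phi(X,Y)]-\Phi([\pi Z,X],Y)-\Phi(X,[\pi Z,Y]).
\end{aligned}$$
These are the definitions of [1, §§2–3].

**Theorem A.** *Let $\rho$ be any connection.*

1. *The curvature is a braided antisymmetric, right $B$-linear map $T\otimes_BT\to\mathfrak g$.*
2. *We have $d^2=0$ on one-forms, and*
$$\Omega_\omega=d\omega-\{\omega,\omega\}=D\omega+\{\omega,\omega\},$$
$$D\Omega_\omega=\tfrac12\{\mathsf R_\alpha\triangleright h,\{\mathsf R^\alpha\triangleright h,h\}\}.$$
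*If $\rho$ is equivariant, then $D\Omega_\omega=0$.*
3. *The map $\delta$ is an action of $P$ on $\operatorname{Hom}_B(T,P)$. Each $\rho+\delta_Z\rho$ is a connection, and*
$$\delta_Z\Omega=-\partial(\delta_Z\rho)-\{\delta_Z\rho,\rho\}-\{\mathsf R_\alpha\triangleright\rho,\delta_{\mathsf R^\alpha\triangleright Z}\rho\}.$$
*Elements $Z\in\mathfrak g$ act as infinitesimal gauge transformations: $(\delta_Z\rho)(X)=[Z,\rho X]$ and $(\delta_Z\Omega)(X,Y)=[Z,\Omega(X,Y)]$.*

### Proof of Theorem A

**Part 1.** Antisymmetry holds by definition, and $\pi\Omega=-\partial1-\{1,1\}=0$. For variables $\eta,\phi\in\operatorname{Hom}_B(T,P)$ we have $2\{\eta,\phi\}(X,Y)\doteq[\eta X,\phi Y]+[\phi X,\eta Y]$. Hence (2) gives
$$2\{\eta,\phi\}(X,Y\cdot b)-2\{\eta,\phi\}(X,Y)\cdot b\doteq\phi Y\cdot(\pi\eta X)(b)+\eta Y\cdot(\pi\phi X)(b).$$
Evaluate at $\eta\otimes\phi=\rho\otimes\rho$. Since $\pi\rho=1$ is invariant, both terms on the right become the monomial $\rho Y\cdot X(b)$. By (2), this monomial also equals $\rho[X,Y\cdot b]-\rho[X,Y]\cdot b$. Thus $\Omega(X,Y\cdot b)=\Omega(X,Y)\cdot b$.

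Every two-form $\Phi$ with this property is balanced over $B$, because
$$\Phi(X\cdot b,Y)\doteq-\Phi(Y,X)\cdot b\doteq\Phi(X,Y\cdot b)\doteq\Phi(X,bY).$$

**Part 2.** One-forms satisfy
$$\partial\partial\eta=0,\qquad 2\partial\{\eta,\phi\}=\{\partial\eta,\phi\}-\{\eta,\partial\phi\}, \tag{4}$$
$$\{\{\eta,\phi\},\psi\}-\{\eta,\{\phi,\psi\}\}\doteq\{\phi,\{\eta,\psi\}\}. \tag{5}$$
The first identity is $\eta$ applied to the Jacobi identity. Both sides of the second are $\sum_{\rm cyc}([\eta X,\phi[Y,Z]]-[\eta[Y,Z],\phi X])$. For (5), take half the alternating sum, over permutations of $X,Y,Z$, of the Jacobi identity
$$[[\eta X,\phi Y],\psi Z]-[\eta X,[\phi Y,\psi Z]]\doteq-[\phi Y,[\eta X,\psi Z]].$$

From (3)–(5) we get $dd\eta=-\{\{1,1\},\eta\}+2\{1,\{1,\eta\}\}=0$. Substituting $h=1-\omega$ and using (3) gives the structure equations:
$$\Omega_\omega=\partial\omega+2\{1,\omega\}-\{\omega,\omega\}=\partial\omega+2\{h,\omega\}+\{\omega,\omega\}.$$
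In $D(-\partial h-\{h,h\})$, all terms containing $\partial$ cancel by (4). What remains is
$$D\Omega_\omega=\tfrac12\big(\{\{h,h\},h\}-\{h,\{h,h\}\}\big).$$
Evaluating (5) at $h\otimes h\otimes h$ gives the stated formula. If $\rho$ is equivariant, then $h$ is invariant, and this three-form is $\frac12\sum_{\rm cyc}[hX,[hY,hZ]]\doteq0$.

**Part 3.** We have $\delta_Z\eta\doteq\operatorname{ad}_Z\circ\,\eta-\eta\circ\operatorname{ad}_{\pi Z}$. This is right $B$-linear when $\eta$ is, because the two Leibniz terms $\eta X\cdot Z(b)$ cancel. In $\delta_Z\delta_W\eta-\delta_W\delta_Z\eta$ the mixed compositions cancel, and the Jacobi identity turns the rest into $\delta_{[Z,W]}\eta$. Also $\pi\delta_Z\rho=0$, since $\pi\rho=1$ is invariant.

The Jacobi identities in $T$ and in $P$ give, respectively,
$$\delta_Z\partial\eta\doteq\partial\delta_Z\eta,\qquad \delta_Z\{\eta,\phi\}\doteq\{\delta_Z\eta,\phi\}+\{\eta,\delta_Z\phi\}.$$
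Evaluating at $\eta=\phi=\rho$ yields the formula for $\delta_Z\Omega$. The last assertion is the definition of $\delta_Z$ when $\pi Z=0$. ∎

## 3. The two sphere bundles

### The commutative bundles

We now work over $\mathbb C$. Let $V$ have dimension $m+1$, with a symmetric bilinear form and a basis satisfying $\langle e_i,e_j\rangle=\delta_{ij'}$ for an involution $i\mapsto i'$. Let $B=\mathcal O(S^m)$, and let $x\in B\otimes V$ be the position vector, so that $\langle x,x\rangle=1$. Write $x_a=\langle a,x\rangle$ and $u_i=x_{e_i}$.

Identify $\Lambda^2V$ with $\mathfrak{so}(V)$ by
$$(a\wedge c)v=\langle a,v\rangle c-\langle c,v\rangle a.$$
Then $[M,a\wedge c]=Ma\wedge c+a\wedge Mc$ for $M\in\mathfrak{so}(V)$.

For each bundle, the total algebra $A$ is generated by the entries of a matrix $U$ with $U^\dagger U=1$, where $\dagger$ is a $\mathbb C$-linear adjoint. The structure group $G$ multiplies $U$ on the right, and $A^G=B$. There is also a Lie algebra isomorphism $s$ from $\mathfrak{so}(V)$ onto the $\dagger$-skew matrices acting on the left of $U$.

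**Frame bundle.** Here $m=2n$, $V=\mathbb C^{2n+1}$, and $\langle e_i,v\rangle=v_i$. The only index with $i'=i$ is $0$. The matrix $U=(n_{ij})$ is the generic element of $SO(V)$, and $\dagger$ is the adjoint for $\langle\ ,\ \rangle$. We take $x=Ue_0$, $G=SO(2n)$ the stabiliser of $e_0$, and $s=\mathrm{id}$.

**Instanton bundle.** Here $m=4$, $A=\mathcal O(S^7)$, $G=SU(2)$, and
$$U=\begin{pmatrix}z_1&z_2&z_3&z_4\\-z_2^*&z_1^*&-z_4^*&z_3^*\end{pmatrix}^{t}.$$
The map $\dagger$ transposes the array of $2\times2$ blocks and replaces each block $q$ by its adjugate $\bar q$. Take $V$ to be the traceless self-adjoint matrices
$$a=\begin{pmatrix}t&q\\ \bar q&-t\end{pmatrix},\qquad t\in\mathbb C,\quad q\in M_2(\mathbb C).$$
Since $a^2=t^2+\det q$ is scalar, we can define the form by $ac+ca=2\langle a,c\rangle$. The position vector is $x=2UU^\dagger-1$, so $xU=U$ and $U^\dagger x=U^\dagger$.

Put $s(a\wedge c)=\frac14(ca-ac)$. Anticommutation gives $[s(M),v]=Mv$, so $s$ is an injective Lie algebra map. The skew matrices have dimension $3+3+4=10$, so $s$ is onto them.

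**Derivations and connection form.** In both cases let $P$ be the $G$-equivariant derivations of $A$, let $\pi:P\to T=\operatorname{Der}B$ be restriction, and let $\mathfrak g=\ker\pi$. Infinitesimal left multiplication, extended $B$-linearly, defines $L_M\in P$ for $M\in B\otimes\mathfrak{so}(V)$, with
$$L_M(U)=s(M)U,\qquad L_M(x)=Mx. \tag{6}$$
Put $L_{a,c}=L_{a\wedge c}$. Define $T_a\in T$ and the round metric $g$ by
$$T_a(x_c)=g(T_a,T_c)=\langle a,c\rangle-x_ax_c .$$
On the instanton bundle, the additional conformal generators are defined by
$$\mathcal T_a(U)=\tfrac12(a-x_a)U. \tag{7}$$
The *canonical connection form* sends $Y\in P$ to $-Y(U^\dagger)U=U^\dagger Y(U)$. In the frame case, row and column $0$ are deleted. In the instanton case, it is the basic instanton.

### The θ-deformation

Take spaces graded by a weight lattice, with a bicharacter $\sigma$ satisfying $\sigma(\mu,\mu)=1$. Use the symmetry $v\otimes w\mapsto\sigma(v,w)^2\,w\otimes v$, where homogeneous elements stand for their weights. As in [1, Remark 2.1], all modules, including spaces of maps, are direct sums of weight spaces. Section 2 applies verbatim.

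The *twist* of a weight-preserving multilinear map $f$ is
$$f_\theta(v_1,\dots,v_r)=\prod_{i<j}\sigma(v_i,v_j)\;f(v_1,\dots,v_r). \tag{8}$$

**Lemma 2.** *An ordinary multilinear identity holds if and only if the same identity holds, with $\doteq$, for the twisted operations.*

*Proof.* Compare a twisted monomial with the ordinary one. A pair $i<j$ contributes $\sigma(v_i,v_j)$ if it is written in order. Otherwise it contributes $\sigma(v_i,v_j)^2\sigma(v_j,v_i)$, which is the same number. So all monomials acquire the same nonzero factor. ∎

The θ-deformed bundles of [1] are the standard ones, obtained by twisting the product of $A$ and keeping the coaction [3, 7, 12]. Their data are as follows.

- **Frames.** The entry $n_{ij}$ has row weight $\epsilon_i$ and column weight $\epsilon_j$, with $\epsilon_{i'}=-\epsilon_i$. The bicharacter is $\sigma(n_{ij},n_{kl})=\exp(-\pi\sqrt{-1}\,(\theta_{ik}-\theta_{jl}))$.
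- **Instanton.** There are only row weights, namely $\frac12(1,-1)$, $\frac12(-1,1)$, $\frac12(-1,-1)$, $\frac12(1,1)$. The bicharacter is $\sigma(\mu,\nu)=\lambda^{\mu_1\nu_2-\mu_2\nu_1}$, with $\lambda^t=\exp(-\pi\sqrt{-1}\,\theta t)$.

Give $a\in V$ the weight of $x_a$. The constructions above commute with the grading torus, so they preserve weights.

The twists of $x_a,T_a,L_{a,c},\mathcal T_a$ on basis vectors are the generators listed in [1]. For the instanton, this is read off from (6)–(8) using $\mu'=-\mu$, $e_{00}=\operatorname{diag}(1,1,-1,-1)$, and the matrix units $E_{ij}$:
$$\begin{aligned}
e_{10}&=\sqrt2\,\lambda^{1/2}(E_{31}+E_{24}),& e_{-10}&=\sqrt2\,\lambda^{-1/2}(E_{13}+E_{42}),\\
e_{01}&=\sqrt2\,\lambda^{-1/2}(E_{32}-E_{14}),& e_{0-1}&=\sqrt2\,\lambda^{1/2}(E_{23}-E_{41}).
\end{aligned}$$
Our $u_\mu$ is then $b_\mu$ of [1]. These entries are needed only to match notation.

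**Theorem B.** *With all operations twisted, the following hold.*

1. *For both bundles, (1) is exact and has an equivariant splitting with $\rho T_c=\sum_i u_{i'}L_{e_i,c}$. The canonical connection form annihilates $\rho(T)$. The modules $T,P,\mathfrak g$ are generated by the $T_a$, the $L_{a,c}$ and the $\omega(L_{a,c})$, respectively. Moreover,*
$$\delta_{L_{a,c}}\rho=0,\qquad \Omega(T_a,T_c)=-\omega(L_{a,c}).$$

2. *We have $\pi L_{a,c}\doteq[T_a,T_c]\doteq x_aT_c-x_cT_a$. The relations of $so_\theta(m+1,1)$ hold:*
$$[\rho T_a,\rho T_c]\doteq L_{a,c},\qquad [L_{a,c},\rho T_v]\doteq\langle c,v\rangle\rho T_a-\langle a,v\rangle\rho T_c,$$
$$[L_{a,c},L_{v,w}]\doteq\langle c,v\rangle L_{a,w}-\langle a,v\rangle L_{c,w}-\langle c,w\rangle L_{a,v}+\langle a,w\rangle L_{c,v}.$$

3. *On the instanton bundle, $\mathcal T_a=\rho T_a$, and*
$$(\delta_{\mathcal T_a}\rho)(X)=-\Omega(T_a,X),\qquad \delta_{\mathcal T_a}\Omega=-2x_a\Omega .$$
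*The splittings $\rho+\delta_{\mathcal T_a}\rho$ form a five-parameter family. For $a\ne0$, the variation $\delta_{\mathcal T_a}\rho$ is not of the form $\delta_W\rho$ with $W\in\mathfrak g$.*

4. *On the frame bundle, $\Gamma(T_{e_j})=(n_{j\alpha'})_{\alpha\ne0}$ identifies $T$ with the sections of the associated fundamental bundle. The covariant derivative $\nabla_X=\Gamma^{-1}\rho(X)\Gamma$ is torsion free and compatible with $g$. It satisfies*
$$\nabla_XT_a=-X\cdot x_a,\qquad \operatorname{Riem}(X,Y)Z\doteq X\cdot g(Y,Z)-Y\cdot g(X,Z).$$
*Its Ricci tensor and scalar curvature are*
$$\operatorname{Ric}(Y,Z):=\sum_i g\big(T_{e_{i'}},\operatorname{Riem}(T_{e_i},Y)Z\big)=(2n-1)\,g(Y,Z),$$
$$\sum_i\operatorname{Ric}(T_{e_{i'}},T_{e_i})=2n(2n-1).$$

## 4. Proof of Theorem B

### Reduction to θ = 0

Since $A$ and $B$ are finitely generated, their derivations are finite sums of homogeneous ones. Apply Lemma 2 to the Leibniz rule, to composition and to $(bY)(f)=b\,Y(f)$. It shows that twisted evaluation $f\mapsto\sigma(Y,f)Y(f)$ identifies derivations with braided derivations, and that their brackets and module structures correspond by (8).

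This identification preserves verticality and equivariance for the coaction. Indeed, a map commuting with the coaction has column weight zero, because the column torus lies in $G$. So $\sigma(Y,f)$ depends only on the row weight of $f$, which the coaction preserves. Likewise, the column weights of the components of a section contribute no factor when $B$ or $P$ acts on them.

Two adjacent arguments of opposite weights contribute nothing to (8). Hence the sums over $i',i$ in the theorem transfer as well. So does the vanishing of an entry of $Y(U^\dagger)U$, since the factor is independent of the summation index. Finally, the graded subspace $\{Z:\delta_Z\rho=0\}$ is unchanged by twisting, which covers the last claim of part 3.

We may therefore assume $\theta=0$.

### Vector fields

Identify $X\in T$ with $X(x)\in B\otimes V$. Since $\langle x,x\rangle=1$ is the only relation of $B$, this identifies $T$ with $x^\perp$. Then $g=\langle\ ,\ \rangle$, and the projections $T_a=a-x_ax$ generate $T$. With derivatives taken componentwise, $[X,Y]=X(Y)-Y(X)$.

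Define
$$\nabla_XY=X(Y)-(x\wedge X)Y=X(Y)+\langle X,Y\rangle x. \tag{9}$$
This is the tangential part of $X(Y)$. The added term is symmetric and normal, so $\nabla$ is torsion free and metric. We identify it with the derivative of part 4 below. Differentiating $T_a$ gives
$$\nabla_XT_a=-x_aX,\qquad [T_a,T_c]=x_aT_c-x_cT_a=(a\wedge c)x. \tag{10}$$

### Parts 1 and 2

Set
$$\rho X=L_{x\wedge X}.$$
Since $(x\wedge X)x=X$, this is a $B$-linear, weight-preserving section of $\pi$. Thus (1) is exact. The formula for $\rho T_c$ follows from $x=\sum_i u_{i'}e_i$.

If $Y\in\mathfrak g$, the matrix $S=Y(U)U^\dagger$ has $G$-invariant entries and satisfies
$$S+S^\dagger=Y(UU^\dagger)=0,\qquad Y(U)=SU.$$
Hence $Y=L_M$ with $M=s^{-1}(S)$. Since $P=\rho(T)\oplus\mathfrak g$, the generation statements follow.

The connection form on $\rho X$ is computed from $U^\dagger s(x\wedge X)U$. For frames this equals $e_0\wedge U^\dagger X$, which is supported in row and column $0$. For the instanton it equals $\frac14U^\dagger(Xx-xX)U=0$.

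Applying (6) twice gives
$$[L_M,L_N]=L_{(Mx)(N)-(Nx)(M)-[M,N]}. \tag{11}$$
Take $M=x\wedge X$ and $N=x\wedge Y$. Then
$$X(N)-Y(M)=x\wedge[X,Y]+2X\wedge Y,\qquad [M,N]=X\wedge Y.$$
Therefore
$$\Omega(X,Y)=\rho[X,Y]-[\rho X,\rho Y]=-L_{X\wedge Y}. \tag{12}$$
By (10), $a\wedge c=x\wedge[T_a,T_c]+T_a\wedge T_c$. This gives both $[\rho T_a,\rho T_c]=L_{a,c}$ and $\Omega(T_a,T_c)=-\omega(L_{a,c})$.

For constant $M$, put $\xi=Mx$. For any $v\in B\otimes V$, equation (11) gives
$$[L_M,L_{x\wedge v}]=L_{x\wedge(\xi(v)-Mv)}.$$
Taking $v=Y\in T$ gives $[L_M,\rho Y]=\rho[\xi,Y]$, which says $\delta_{L_M}\rho=0$. Taking $v$ constant gives $[L_M,\rho T_v]=-\rho T_{Mv}$. For constant $N$, (11) reads $[L_M,L_N]=-L_{[M,N]}$. With $M=a\wedge c$ and $N=v\wedge w$, these are the remaining relations.

### Part 3

From $xa=2x_a-ax$ and $xU=U$ we obtain
$$(\rho T_a)(U)=\tfrac14(ax-xa)U=\tfrac12(a-x_a)U=\mathcal T_a(U).$$
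So $\mathcal T_a=\rho T_a$, and $(\delta_{\mathcal T_a}\rho)(X)=-\Omega(T_a,X)$ is just the definition of curvature. This is the classical Yang–Mills variation by contraction with a gradient conformal field, as in [6].

Equations (9), (11) and (12) give
$$[\rho Z,\Omega(X,Y)]=\Omega(\nabla_ZX,Y)+\Omega(X,\nabla_ZY).$$
Since $\nabla$ is torsion free,
$$(\delta_{\rho Z}\Omega)(X,Y)=\Omega(\nabla_XZ,Y)+\Omega(X,\nabla_YZ).$$
For $Z=T_a$ this is $-2x_a\Omega(X,Y)$, by (10).

Suppose that $\delta_{\mathcal T_a}\rho=\delta_W\rho$ with $W\in\mathfrak g$. By Theorem A(3), the variations of $\Omega$ agree too. So $F=\Omega(X,Y)$ satisfies $[W,F]=-2x_aF$.

Both $W$ and $F$ act $B$-linearly on the $B$-span of the entries of $U$. On this span, $F^2$ is multiplication by the scalar
$$f=s(X\wedge Y)^2=\tfrac14\big(\langle X,Y\rangle^2-\langle X,X\rangle\langle Y,Y\rangle\big).$$
Hence $0=[W,F^2]=-4x_af$. Choose orthonormal $v,w\in V$, and take $X=T_v$ and $Y=T_w$. Then $4f=x_v^2+x_w^2-1\ne0$. Since $B$ is a domain, $a=0$. In particular, the five parameters are independent.

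### Part 4

A section of the associated bundle is a vector $\phi\in A\otimes e_0^\perp$ that transforms as $\phi\mapsto\gamma^{-1}\phi$ when $U\mapsto U\gamma$. Equivalently, $U\phi$ is $G$-invariant and orthogonal to $x$. So $\Gamma(Y)=U^\dagger Y$ is an isomorphism from $T$ onto the sections, and $\Gamma(T_{e_j})_\alpha=n_{j\alpha'}$.

Since $L_M(U^\dagger)=-U^\dagger M$, we have
$$\Gamma^{-1}L_M\Gamma(Z)=(Mx)(Z)-MZ.$$
For $M=x\wedge X$ this is (9), so $\rho$ induces the torsion-free metric connection found above. For $M=X\wedge Y$, together with (12), it gives
$$\operatorname{Riem}(X,Y)Z=-\Gamma^{-1}\Omega(X,Y)\Gamma(Z)=-(X\wedge Y)Z=\langle Y,Z\rangle X-\langle X,Z\rangle Y.$$
Finally,
$$\sum_i\langle T_{e_{i'}},T_{e_i}\rangle=(2n+1)-1=2n,\qquad \sum_i\langle T_{e_{i'}},Y\rangle\langle T_{e_i},Z\rangle=\langle Y,Z\rangle .$$
Contracting once gives $\operatorname{Ric}=(2n-1)g$, and contracting again gives $2n(2n-1)$. ∎
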